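\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Hartogs Extension in Bergman Spaces by One Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the $L^2$ Hartogs-type extension theorem of Chen and Xiong by a single convolution with the kernel $e^{\zeta^2}/(\pi\zeta)$. No Hardy inequality or Hilbert space theory is needed. The same proof lowers the codimension in their hypothesis from three to one, and works in $L^p$ for $1\le p<\infty$. In an independent supplement, we derive several of their results on planar Bergman kernels from the Dirichlet principle.

\medskip
\noindent Keywords: Hartogs extension, Bergman space, Cauchy kernel, Dirichlet principle

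\medskip
\noindent 2020 Mathematics Subject Classification: 32D15, 32A36, 32A25.
\end{abstract}

\maketitle

\section{Introduction}

Many theorems of complex analysis come down to solving the Cauchy-Riemann equation with an estimate. The $L^2$ method does this in great generality, but in flat space an explicit formula can be both quicker and more precise.

A familiar example is Ehrenpreis's proof \cite{Ehrenpreis} of the Hartogs extension theorem. In the form given by H\"ormander \cite[\S 2.3]{Hormander}, it needs only the Cauchy transform in one variable. For non-compact sets, extension can fail (see \cite{BDP}). Chen and Xiong \cite[Theorem 1.1]{CX} showed that $L^2$ holomorphic functions still extend if the set stays close to an affine subspace of real codimension at least three. This is the leading theorem of their paper, and it first appeared in Chen's note \cite{Chen22}. Our main purpose is to give it an elementary proof.

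Write $A^p(\Omega)=\mathcal O(\Omega)\cap L^p(\Omega)$ and $E_r=\{z:d(z,E)\le r\}$.

\begin{theorem}\label{th:main}
Let $n\ge2$ and $1\le p<\infty$. Suppose that a domain $\Omega\subset\mathbb C^n$, a closed set $E\subset\mathbb C^n$ and numbers $r,R>0$ satisfy
\begin{enumerate}
\item[$(1)$] $E_r\subset\Omega$;
\item[$(2)$] $d(\cdot,H)<R$ on $E$, for some real affine subspace $H\ne\mathbb C^n$;
\item[$(3)$] $\Omega\setminus E$ is connected.
\end{enumerate}
Then each $f\in A^p(\Omega\setminus E)$ is the restriction of some $F\in A^p(\Omega)$, and
\begin{equation}\label{eq:main}
\|F\|_{L^p(E)}\le C_n\,\frac{R+r}{r}\,\|f\|_{L^p(E_r\setminus E)}.
\end{equation}
\end{theorem}

The theorem of Chen and Xiong is the case $p=2$, $\mathrm{codim}_{\mathbb R}H\ge3$. The proof in \cite{Chen22,CX} combines a Hardy inequality, the basic $L^2$ identity for $\bar\partial$ and $\bar\partial^*$, density in the graph norm, and a Hahn-Banach argument. The Hardy inequality is what forces the codimension to be three or more. We replace all four steps by the formula
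\[
u(z)=\frac1\pi\int_{\mathbb C}\frac{e^{\zeta^2}}{\zeta}\,v_1(z_1-\zeta,z')\,dA(\zeta).
\]
The factor $e^{\zeta^2}$ is holomorphic and equals $1$ at the origin, so the kernel is still a fundamental solution of $\partial/\partial\bar\zeta$. It also makes the kernel integrable on vertical strips, so the estimate is just Minkowski's inequality. The complete proof occupies \S\,2 and \S\,3.

The scheme of cutting off and correcting is Ehrenpreis's, and the use of Liouville's theorem to make the correction vanish is taken from \cite{Chen22}. Gaussian factors in Cauchy integrals are an old device, used for instance in the theory of Fourier hyperfunctions (cf. \cite{Kawai}). Our contribution is to observe that this device removes the need for $L^2$ theory here. Related extension results for non-compact sets are Bochner's $L^2$ tube theorem \cite{Bochner}, Chen's earlier result \cite[Theorem 2.3]{Chen17}, and those of Timofte \cite{Timofte}, who uses Cauchy integrals on complex lines.

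The paper \cite{CX} also contains results on the Bergman kernel $K_\Omega(z,w)$ of a planar domain, which are independent of the extension theorem. As a supplement, we give short proofs of several of them in \S\,4 and \S\,5. Put $K_\Omega(w)=K_\Omega(w,w)$, and let $\delta_\Omega$ be the distance to $\partial\Omega$. Unmarked norms are $L^2$ norms. The Hardy constant $h(\Omega)$ is the largest $h\ge0$ such that $h\|\psi/\delta_\Omega\|\le\|\nabla\psi\|$ for all $\psi\in C_0^\infty(\Omega)$.

\begin{theorem}\label{th:int}
If $\Omega\subsetneq\mathbb C$ is a domain and $0<a<\min\{h(\Omega),1\}$, then $K_\Omega(\cdot,w)\in L^{2/(1-a)}(\Omega)$ for all $w\in\Omega$.
\end{theorem}

This implies the lower bound $6/(3-h(\Omega))$ for the integrability index in \cite[Theorem 1.2]{CX}. Next, let $\mathcal C_l$ denote logarithmic capacity.

\begin{theorem}\label{th:cap}
Let $\Omega\subset\mathbb C$ be a domain and $E$ a closed set with $\mathcal C_l(E)<\gamma<r_0/4$. If the discs $\Delta(z,r_0)$ and $\Delta(w,r_0)$ lie in $\Omega\setminus E$, then
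\[
|K_{\Omega\setminus E}(z,w)-K_\Omega(z,w)|\le \frac{C}{r_0^2\,\log(r_0/4\gamma)},
\]
where $C$ is an absolute constant.
\end{theorem}

This contains Theorems 1.3 and 1.4 of \cite{CX}. Finally, we reprove \cite[Corollary 1.7]{CX}, in which $\lambda_1(\Omega)$ is the infimum of $\|\nabla\psi\|^2/\|\psi\|^2$ over $0\ne\psi\in C_0^\infty(\Omega)$.

\begin{theorem}\label{th:eig}
There is an absolute constant $c_0>0$ such that $K_\Omega(w)\ge c_0\lambda_1(\Omega)$ for every domain $\Omega\subsetneq\mathbb C$ and every $w\in\Omega$.
\end{theorem}

The ideas behind these three proofs are classical, and we claim only brevity for them. The link between the kernel and the Dirichlet problem goes back to Bergman and Schiffer \cite{BS}. The weighted estimate behind Theorem \ref{th:int} is of the type used by Davies \cite{Davies}, and equilibrium potentials already serve as cut-off functions in \cite{CX}. Theorem \ref{th:eig} also follows from the Suita inequality of B{\l}ocki \cite{Blocki} together with Hersch's eigenvalue bound \cite{Hersch}; we use neither. Theorems 1.6 and 1.8 of \cite{CX} are not treated here.

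\section{A Gaussian Cauchy kernel and $L^p$ estimates for the $\bar\partial$-equation}

Write $z=(z_1,z')\in\mathbb C\times\mathbb C^{n-1}$ and $S_b=\{z:|\mathrm{Re}\,z_1|\le b\}$. We need the Cauchy-Pompeiu formula
\begin{equation}\label{eq:CP}
g(0)=-\frac1\pi\int_{\mathbb C}\frac{\partial g}{\partial\bar\zeta}\,\frac{dA(\zeta)}{\zeta}
\end{equation}
for Schwartz functions $g$ on $\mathbb C$. It follows from \cite[Theorem 1.2.1]{Hormander} applied to large discs.

\begin{proposition}\label{prop:dbar}
Let $n\ge2$ and $1\le p<\infty$. Let $v=\sum v_j\,d\bar z_j$ be a smooth $\bar\partial$-closed form supported in $S_1$. Assume that the $v_j$ and each of their derivatives are bounded, and that $v_1\in L^p(\mathbb C^n)$. Then $\bar\partial u=v$ has a smooth solution on $\mathbb C^n$ which vanishes for $\mathrm{Re}\,z_1>1$ and satisfies
\begin{equation}\label{eq:Lp}
\|u\|_{L^p(S_2)}\le C_0\|v_1\|_{L^p(\mathbb C^n)},
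\end{equation}
where $C_0$ is an absolute constant.
\end{proposition}

\begin{proof}
Put
\[
k(\zeta)=\frac{e^{\zeta^2}}{\pi\zeta},\qquad u(z)=\int_{\mathbb C}k(\zeta)\,v_1(z_1-\zeta,z')\,dA(\zeta).
\]
Since $|e^{(x+iy)^2}|=e^{x^2-y^2}$, the kernel $k$ is integrable on every vertical strip of finite width. For $z\in S_b$, only the strip $|\mathrm{Re}\,\zeta|\le b+1$ contributes to the integral. Hence we may differentiate under the integral sign, and Minkowski's inequality gives \eqref{eq:Lp} with $C_0=\int_{|\mathrm{Re}\,\zeta|\le3}|k|$.

Using $\partial v_1/\partial\bar z_j=\partial v_j/\partial\bar z_1$, and then \eqref{eq:CP} for the Schwartz function $g(\zeta)=e^{\zeta^2}v_j(z_1-\zeta,z')$, we get
\[
\frac{\partial u}{\partial\bar z_j}(z)
=\int_{\mathbb C}k(\zeta)\,\frac{\partial v_j}{\partial\bar z_1}(z_1-\zeta,z')\,dA(\zeta)
=-\frac1\pi\int_{\mathbb C}\frac{\partial g}{\partial\bar\zeta}\,\frac{dA(\zeta)}{\zeta}=v_j(z).
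\]

In particular, $u$ is holomorphic for $\mathrm{Re}\,z_1>1$. By \eqref{eq:Lp} and Fubini's theorem, the entire function $u(z_1,\cdot)$ lies in $L^p(\mathbb C^{n-1})$ for almost every $z_1$ with $1<\mathrm{Re}\,z_1<2$. Such a function is zero, by the mean value inequality on large balls. So $u$ vanishes on this slab, and hence on the half-space $\mathrm{Re}\,z_1>1$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume $E\ne\emptyset$. After a translation, a unitary transformation and a dilation, none of which affects \eqref{eq:main}, we have $H\subset\{\mathrm{Re}\,z_1=0\}$ and $R+r=1$. Then $E_r\subset S_1$.

Let $\chi$ be the characteristic function of $\mathbb C^n\setminus E_{r/2}$, convolved with a standard mollifier of radius $r/4$. Then $\chi=0$ on $E_{r/4}$ and $\chi=1$ outside $E_{3r/4}$. Each derivative of $\chi$ is bounded, and $|\nabla\chi|\le C_n/r$. Regard $\chi f$ as a smooth function on $\Omega$ which is zero on $E$. The form $v=\bar\partial(\chi f)=f\bar\partial\chi$ is supported in the closed set
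\[
\Sigma=\{z\in\mathbb C^n: r/4\le d(z,E)\le 3r/4\}\subset\Omega\cap S_1,
\]
so it extends by zero to a smooth $\bar\partial$-closed form on $\mathbb C^n$. Every open ball of radius $r/4$ centred in $\Sigma$ lies in $\Omega\setminus E$. Since $f\in L^p$, the mean value and Cauchy inequalities show that $f$ and each of its derivatives are bounded on $\Sigma$. Thus Proposition \ref{prop:dbar} applies to $v$ and yields $u$. The function
\[
F=\chi f-u
\]
is holomorphic on $\Omega$.

Let $W$ be the component of $\mathbb C^n\setminus E_{3r/4}$ containing $\{\mathrm{Re}\,z_1>1\}$. As $u$ is holomorphic on $W$, it vanishes there. The boundary of $W$ is nonempty and lies in $E_{3r/4}\subset\Omega$. Hence $W\cap\Omega$ is a nonempty open subset of $\Omega\setminus E$ on which $F=f$. By (3), $F=f$ on all of $\Omega\setminus E$. On $E$ we have $F=-u$, so
\[
\|F\|_{L^p(E)}\le C_0\|v_1\|_{L^p(\mathbb C^n)}\le \frac{C_0C_n}{r}\,\|f\|_{L^p(E_r\setminus E)}.
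\]
This proves \eqref{eq:main}, and therefore $F\in A^p(\Omega)$.
\end{proof}

\begin{remark}
Condition (2) cannot be dropped: take $\Omega=\mathbb C^n$, $E=\{|z|\ge1\}$ and $f=1$. Nor can $p=\infty$ be allowed: take $\Omega=\mathbb C^n$, $E=\{|z_1|\le1\}$ and $f=1/z_1$. On the other hand, the theorem now covers tubes in $\mathbb C^2$, namely $\Omega=D+i\mathbb R^2$ and $E=Q+i\mathbb R^2$, where $Q$ is a nonempty compact subset of a domain $D\subset\mathbb R^2$ and $D\setminus Q$ is connected. No subspace of codimension three satisfies (2) in this case.
\end{remark}

\section{Dirichlet principle and the Bergman kernel}

From now on $\Omega\subset\mathbb C$ is open, and $C$ is a constant which may change from line to line. Suppose $\overline{\Delta(w,\rho)}\subset\Omega$, and let $\varphi$ be a standard radial mollifier of radius $\rho$ centred at $w$. By the mean value property, $K_\Omega(\cdot,w)$ is the orthogonal projection of $\varphi$ onto $A^2(\Omega)$. By Weyl's lemma, $A^2(\Omega)^\perp$ is the closure of $\{\psi_z:\psi\in C_0^\infty(\Omega)\}$. Hence
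\begin{equation}\label{eq:inf}
K_\Omega(w)=\inf\{\|\varphi-\psi_z\|^2:\psi\in C_0^\infty(\Omega)\}.
\end{equation}
Integration by parts gives $\|\nabla\psi\|=2\|\psi_z\|$. We shall also use the smooth function $G=\varphi*(\pi\bar z)^{-1}$, which satisfies
\[
G_z=\varphi,\qquad |G|\le C/\rho,\qquad G(z)=\frac1{\pi(\bar z-\bar w)}\quad\text{for }|z-w|\ge\rho.
\]

Suppose that $\Omega$ is bounded or that $h(\Omega)>0$. By the Poincar\'e or Hardy inequality, the completion $\mathcal D(\Omega)$ of $C_0^\infty(\Omega)$ in the norm $\|\nabla\psi\|$ is then a subspace of $W^{1,2}_{\rm loc}(\Omega)$. So there is $U\in\mathcal D(\Omega)$ with
\begin{equation}\label{eq:U}
K_\Omega(\cdot,w)=\varphi-U_z,\qquad\text{and hence}\qquad\Delta U=4\varphi_{\bar z}.
\end{equation}
Let $m$ be a bounded real Lipschitz function with $|\nabla m|\le C/\delta_\Omega$. The same inequalities show that multiplication by $m$ preserves $\mathcal D(\Omega)$. Integrating
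\[
|\nabla(mU)|^2=|U|^2|\nabla m|^2+\mathrm{Re}\,\nabla U\cdot\nabla(m^2\overline U)
\]
and using \eqref{eq:U}, we obtain
\begin{equation}\label{eq:energy}
\|\nabla(mU)\|^2=\|U\nabla m\|^2-4\,\mathrm{Re}\int_\Omega m^2\,\overline U\varphi_{\bar z}.
\end{equation}

\begin{lemma}\label{lm:cut}
If $E\subset\mathbb C$ is compact and $\mathcal C_l(E)<\gamma<s$, there is a Lipschitz function $0\le\chi\le1$, supported in $E_{2s}$ and equal to $1$ near $E$, with $\|\nabla\chi\|^2\le2\pi/\log(s/\gamma)$.
\end{lemma}

\begin{proof}
We may assume $E\neq\emptyset$. Capacity is continuous along decreasing sequences of compact sets \cite[Theorem 5.1.3]{Ransford}, so $\mathcal C_l(E_\varepsilon)<\gamma$ for some $0<\varepsilon<s/2$. By Frostman's theorem \cite[Theorem 3.3.4]{Ransford}, the logarithmic potential of the equilibrium measure of $E_\varepsilon$ equals $\log\mathcal C_l(E_\varepsilon)$ almost everywhere on $E_\varepsilon$. Mollifying this measure at radius $\varepsilon/2$ gives a smooth probability measure $\mu$ on $E_{3\varepsilon/2}$ with $\int\log|z-\zeta|\,d\mu(\zeta)<\log\gamma$ for $z\in E_{\varepsilon/2}$. Put
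\[
q(z)=\int\log^+\frac{s}{|z-\zeta|}\,d\mu(\zeta),\qquad L=\log\frac s\gamma,\qquad\chi=\min\{q/L,1\}.
\]
Then $q$ is smooth and supported in $E_{2s}$, $q>L$ on $E_{\varepsilon/2}$, and $-\Delta q\le2\pi\mu$. Therefore
\[
L\|\nabla\chi\|^2=\int\nabla\chi\cdot\nabla q=-\int\chi\Delta q\le2\pi.\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{th:int}, Theorem \ref{th:cap} and Theorem \ref{th:eig}}

\begin{proof}[Proof of Theorem \ref{th:int}]
Write $\delta=\delta_\Omega$, $h=h(\Omega)$ and $K=K_\Omega(\cdot,w)$. Take $m=(\delta+\varepsilon)^{-a}$ in \eqref{eq:energy}. Since $|\nabla m|\le am/\delta$, the Hardy inequality gives
\[
\|U\nabla m\|\le(a/h)\|\nabla(mU)\|.
\]
The last term of \eqref{eq:energy} is bounded as $\varepsilon\to0$, because $\varphi$ has compact support in $\Omega$. As $a<h$, it follows that $\|\nabla(mU)\|$ is bounded, and so is $\|m\nabla U\|\le2\|\nabla(mU)\|$. By \eqref{eq:U} and monotone convergence,
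\[
\int_\Omega|K|^2\delta^{-2a}<\infty.
\]
The mean value inequality on $\Delta(z,\delta(z)/2)$ now yields $|K|\le C\delta^{a-1}$. Thus $|K|^{2/(1-a)}\le C|K|^2\delta^{-2a}$, which is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cap}]
Restriction from $A^2(\Omega)$ to $A^2(\Omega\setminus E)$ does not increase norms, so $K_{\Omega\setminus E}-K_\Omega$ is a positive semidefinite kernel. By the Cauchy-Schwarz inequality it suffices to treat $z=w$. By \eqref{eq:inf}, we may intersect $\Omega$ with large discs and pass to the limit. So assume that $\Omega$ is a bounded open set and $E$ is compact.

Take $\rho=s=r_0/4$ and $\chi$ as in Lemma \ref{lm:cut}. Then $\chi=0$ on $\mathrm{supp}\,\varphi$. The function $G-U$ is harmonic by \eqref{eq:U}, and $U\in W_0^{1,2}(\Omega)$. The weak maximum principle therefore gives $|G-U|\le\sup|G|$, whence $|U|\le C/r_0$. Since $(1-\chi)U\in W_0^{1,2}(\Omega\setminus E)$, we may use it in \eqref{eq:inf} for $\Omega\setminus E$. Orthogonality and \eqref{eq:energy} then give
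\begin{align*}
K_{\Omega\setminus E}(w)&\le\|K_\Omega(\cdot,w)+(\chi U)_z\|^2=K_\Omega(w)+\tfrac14\|\nabla(\chi U)\|^2\\
&=K_\Omega(w)+\tfrac14\|U\nabla\chi\|^2\le K_\Omega(w)+\frac{C}{r_0^2\log(r_0/4\gamma)}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:eig}]
Let $w=0$. Both $K_\Omega(0)$ and $\lambda_1(\Omega)$ are multiplied by $t^{-2}$ when $\Omega$ is replaced by $t\Omega$. So it suffices to find absolute constants $c,C>0$ such that $K_\Omega(0)<c^2$ implies $\lambda_1(\Omega)\le C$.

Take $\rho<1$, and use \eqref{eq:inf} to choose $\psi\in C_0^\infty(\Omega)$ such that $V=G-\psi$ satisfies $\|V_z\|<c$. As $V=1/(\pi\bar z)$ near infinity, integration by parts over $\mathbb C$ gives $\|\nabla V\|=2\|V_z\|<2c$. Let $b$ be the mean of $V$ on $A=\{1<|z|<2\}$. By the Poincar\'e inequality, $\|V-b\|_{W^{1,2}(A)}\le Cc$. On $A$ we have
\[
\psi=\Big(\frac1{\pi\bar z}-b\Big)-(V-b).
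\]
Fix a nonzero radial function $\eta\in C_0^\infty(A)$. Since $\eta/\bar z$ and $\eta$ are orthogonal,
\[
\|\eta\psi\|\ge c_1(1+|b|)-Cc,\qquad\|\nabla(\eta\psi)\|\le C(1+|b|+c),
\]
with absolute constants $c_1,C>0$. If $c$ is small enough, then $\eta\psi$ is a nonzero element of $C_0^\infty(\Omega)$ whose Rayleigh quotient is bounded by an absolute constant.
\end{proof}

\end{document}
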